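\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\bu}{\bullet}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\newcommand{\id}{\mathrm{id}}

\newcommand{\bA}{\mathbf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}

\newcommand{\abs}{{\mathsf{abs}}}
\newcommand{\bco}{{\mathsf{bco}}}
\newcommand{\binj}{{\mathbf{inj}}}
\newcommand{\bfp}{{\mathbf{fp}}}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

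\title[A short proof of compact generation]
{A short proof of compact generation \\
for coderived categories of locally \\ coherent abelian DG-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 Positselski and \v S\v tov\'\i\v cek proved that, for a locally
coherent abelian DG-category, the absolute derived category of finitely
presentable objects embeds fully faithfully into Becker's coderived
category and provides compact generators for it.
 We give a short proof of this theorem in the same generality.
 A graded-injective resolution is built by iterating one cocone
construction, and the colimit that defines morphisms in the absolute
derived category stays unchanged along the iteration.
 The proof uses no cotorsion pairs, Ext groups, or model structures.
 It also needs no description of the coacyclic objects; their
description by directed colimits comes out as a corollary.
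\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 A bounded complex of modules has an injective resolution, which is
built one term at a time and computes morphisms in the derived category.
 A curved DG-module has neither truncations nor cohomology.
 Can it still be resolved so explicitly that morphisms in the coderived
category can be read off from the construction?
 In this paper we show that it can, and deduce a short proof of
the main theorem of Positselski and \v S\v tov\'\i\v cek~\cite{PS}.

 The first result of this type is due to Krause~\cite{Kra}.
 He proved that the homotopy category of complexes of injectives in
a locally Noetherian Grothendieck category is compactly generated, and
identified its compact objects with the bounded derived category of
Noetherian objects.
 \v S\v tov\'\i\v cek~\cite[Corollary~6.13]{Sto} extended this to
locally coherent categories, and Krause~\cite[Theorem~4.9]{Kra3} gave
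another proof of the extension.
 Curved DG-modules over graded Noetherian rings were treated
in~\cite[Section~3.11]{Pkoszul}, by an argument credited there to
Arinkin.
 Positselski~\cite{Pedg} then introduced abelian DG-categories, which
cover both settings, and proved compact generation in the locally
coherent case under a finiteness assumption on certain homological
dimensions.
 For the coderived category in the sense of Becker~\cite{Bec}, that
assumption was removed in~\cite[Theorems~0.2 and~8.19]{PS}.

 Here is the statement.
 Let $\bA$ be an additive DG-category with shifts and cones.
 It is called a \emph{locally coherent abelian DG-category} if its
category $\sZ^0(\bA)$ of closed morphisms of degree~$0$ is a locally
coherent Grothendieck category.
 We write $\bA_\bfp$ and $\bA_\binj$ for the full DG-subcategories of
finitely presentable and of graded-injective objects.

\begin{thm}[Theorem~\ref{main-theorem} below] \label{intro-theorem}
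 For any locally coherent abelian DG-category\/ $\bA$, Becker's
coderived category\/ $\sD^\bco(\bA)$ is equivalent to the homotopy
category\/ $\sH^0(\bA_\binj)$, and the natural functor
$$
 \sD^\abs(\bA_\bfp)\rarrow\sD^\bco(\bA)
$$
is fully faithful.
 The objects of its image are compact generators of\/ $\sD^\bco(\bA)$,
and every compact object is a direct summand of one of them.
\end{thm}

 The results on curved DG-modules over graded coherent rings and on
matrix factorizations over coherent
schemes~\cite[Corollaries~8.20 and~9.4]{PS} are special cases.

\subsection{The existing proofs}
 The proof in~\cite{PS} works by determining all the Becker-coacyclic
objects.
 It has four stages.
\begin{enumerate}
\item The coacyclic and the graded-injective objects form a complete
cotorsion pair, and the former are the direct summands of objects
filtered by contractible ones \cite[Theorem~7.11 and
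Corollary~7.12]{PS}.
 This uses the Eklof--Trlifaj theorem for locally presentable abelian
categories and the deconstructibility of a second Grothendieck category
$\sZ^0(\bA^\natural)$ attached to~$\bA$.
\item The coacyclic objects are closed under all directed colimits
\cite[Proposition~7.16 and Corollary~7.17]{PS}.
\item They are the directed colimits of absolutely acyclic objects of
$\bA_\bfp$.
 This uses the commutation of $\Ext$ with directed colimits, a theorem
on extensions of directed colimits, and a description of the absolutely
acyclic objects \cite[Lemma~8.3 and Propositions~8.4, 8.12, 8.13]{PS}.
\item The result is transferred to the Verdier quotients by means of
approachability \cite[Lemma~8.15, Proposition~8.16, and Lemma~8.18]{PS}.
\end{enumerate}
 An alternative to the third stage is given in~\cite[Remark~8.17]{PS};
that route still needs the other three.
 The earlier proofs apply to complexes only.
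 The one in~\cite{Sto} uses pure derived categories and model
structures.
 The one in~\cite{Kra3} uses Auslander's formula, K-injective
resolutions in a functor category, homotopically minimal complexes,
and the localization theorem for compactly generated categories.

\subsection{Outline of the argument}
 Given an object $X$, embed it into an injective object $L$ of
$\sZ^0(\bA)$, and let $X'$ be the cocone of $L\rarrow L/X$.
 The natural monomorphism $X\rarrow X'$ has two properties.
 It factors through $L$ if nonclosed morphisms are allowed, and its
cone is the totalization of a short exact sequence.
 By the first property and Baer's criterion, a long enough iteration
$X\rarrow X'\rarrow X''\rarrow\dotsb$ ends in a graded-injective
object~$J$.

 For a finitely presentable object $E$, put
$$
 h_E(X)=\varinjlim\nolimits_{E'\to E}\Hom_{\sH^0(\bA)}(E',X),
$$
where $E'\rarrow E$ runs over the morphisms in $\sH^0(\bA_\bfp)$ with
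absolutely acyclic cones.
 When $X$ is finitely presentable, this is the group of morphisms in
$\sD^\abs(\bA_\bfp)$.
 The functor $h_E$ preserves directed colimits, so it annihilates
the totalizations of all short exact sequences.
 The second property now gives
$$
 h_E(X)\simeq h_E(J)\simeq\Hom_{\sH^0(\bA)}(E,J)\simeq
 \Hom_{\sD^\bco(\bA)}(E,X).
$$
 This one formula yields both full faithfulness and compactness.
 Generation follows from an induction on the number of generators of
a subobject.

 Thus we follow one explicit chain of monomorphisms, and none of
the four stages above has to be carried out.
 Transfinite induction is still needed, and each use of it is written
out.
 Beyond the elementary properties of Grothendieck and triangulated
categories, the proof quotes only the three classical facts stated in
Section~\ref{classical-subsecn}.

\subsection{Sources of the ideas}
 The closest earlier arguments are~\cite[Remark~8.17]{PS} for full
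faithfulness and compactness, and~\cite[Proposition~4.2]{Kra3} for
generation; Krause attributes the latter result to
\v S\v tov\'\i\v cek.
 In particular, the vanishing of all the groups $h_E(X)$ is
the approachability condition of~\cite[Section~7.2]{Pedg} and~\cite{PS},
and the use of Lemma~\ref{ses-lemma} to handle totalizations is
suggested in the remark just cited.
 The way our iteration terminates is taken from Grothendieck's proof of
the existence of injectives~\cite[Section~1.10]{Gro}.
 For complexes, a direct construction of the resolutions without
cotorsion pairs was given by Neeman~\cite[Theorem~2.13]{Neem2}.
 What we add is the choice of a resolution whose steps have
totalizations as cones, together with its use to compute morphisms in
the coderived category directly.

\subsection{Structure of the paper}
 Section~\ref{preliminaries-secn} contains the definitions and their
formal consequences.
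 The resolution is constructed in Section~\ref{resolutions-secn},
where coherence plays no role.
 Theorem~\ref{intro-theorem} is proved in
Section~\ref{compact-secn}.

\Section{Preliminaries on Abelian DG-Categories}
\label{preliminaries-secn}

 The material of this section is known from~\cite{Pedg}
and~\cite{PS}.
 We include the short verifications, so that no result of these papers
is assumed.

 Throughout the paper, $\bA$ is an additive DG-category with shifts and
cones such that $\sZ=\sZ^0(\bA)$ is a Grothendieck category.
 We write $\Hom^\bu(X,Y)$ for the complex of morphisms in $\bA$, and
$\sH=\sH^0(\bA)$ for the triangulated homotopy category.
 Subobjects, exact sequences, colimits, and finite presentability always
refer to~$\sZ$.

\subsection{Cocones and totalizations} \label{cocones-subsecn}
 The \emph{cocone} $C=\cone(p)[-1]$ of a morphism $p\colon L\rarrow M$
in $\sZ$ comes with morphisms
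\begin{alignat*}{2}
 \iota'&\in\Hom^0(L,C), &\qquad \pi&\in\Hom^0(C,L), \\
 \iota&\in\Hom^1(M,C), &\qquad \pi'&\in\Hom^{-1}(C,M)
\end{alignat*}
subject to the relations
\begin{gather*}
 \pi\iota'=\id_L, \quad \pi'\iota=\id_M, \quad
 \pi\iota=0, \quad \pi'\iota'=0, \quad \iota'\pi+\iota\pi'=\id_C, \\
 d(\pi)=0, \quad d(\iota)=0, \quad d(\iota')=\iota p, \quad
 d(\pi')=p\pi.
\end{gather*}

 Suppose that $0\rarrow K\overset i\rarrow L\overset p\rarrow M\rarrow0$
is a short exact sequence.
 Then
\begin{equation} \label{elementary-morphism}
 e=\iota'i\colon K\rarrow C
\end{equation}
is closed, since $d(e)=\iota pi=0$, and it is a monomorphism, since
$\pi e=i$.
 The cone of~$e$ is the \emph{totalization} $\Tot(K\to L\to M)$ of
the sequence.

\subsection{The functor $\Xi$}
 Let $\Xi(X)$ be the cocone of $\id_X$.
 The functor $\Xi\colon\sZ\rarrow\sZ$ expresses nonclosed morphisms in
terms of closed ones: there are isomorphisms
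\begin{equation} \label{Xi-represents}
 \Hom_\sZ(\Xi X,Y)\simeq\Hom^0(X,Y), \qquad
 \Hom_\sZ(X,\Xi Y)\simeq\Hom^{-1}(X,Y),
\end{equation}
natural in $X$, $Y\in\sZ$.
 The first is $g\mapsto g\iota'$, with the inverse
$u\mapsto u\pi+d(u)\pi'$.
 The second is $g\mapsto\pi'g$, with the inverse
$u\mapsto\iota u+\iota'd(u)$.

\begin{lem} \label{colimits-lemma}
\textup{(a)} The functor\/ $\Xi$ is exact and preserves colimits. \par
\textup{(b)} For any $Y\in\bA$, the functor\/ $\Hom^\bu({-},Y)$ takes
colimits to limits.
 Consequently, coproducts in\/ $\sZ$ are also coproducts in\/ $\sH$,
and cones and totalizations commute with directed colimits. \par
\textup{(c)} An object $E$ is finitely presentable if and only if\/
$\Hom^\bu(E,{-})$ preserves directed colimits.
 Consequently, the full DG-subcategory\/ $\bA_\bfp$ of finitely
presentable objects is closed under shifts and cones.
\end{lem}

\begin{proof}
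 By~\eqref{Xi-represents}, the functor $X\mapsto\Xi(X[1])$ is adjoint
to $\Xi$ on both sides.
 This proves~(a).
 We also have $\Hom^n(X,Y)\simeq\Hom_\sZ(X,\Xi(Y[n+1]))$ for all~$n$.
 This gives the first assertion of~(b) and, in view of~(a),
the ``only if'' in~(c).
 For the ``if'', pass to cocycles of degree~$0$.

 The assertion about coproducts follows by passing to cohomology.
 The assertions about cones and totalizations hold because $\Hom^\bu$
takes a cone in either argument to a cone of complexes, naturally and
up to shift.
\end{proof}

\subsection{Graded-injective objects}
 We call an object $J\in\bA$ \emph{graded-injective} if the functor
$\Hom^\bu({-},J)$ is exact on~$\sZ$.
 These objects form a full DG-subcategory $\bA_\binj$ closed under
shifts and cones.
 By the first isomorphism in~\eqref{Xi-represents} and the exactness of
$\Xi$, every injective object of $\sZ$ is graded-injective.
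 By the second one, $J$ is graded-injective if and only if $\Xi J$ is
injective in~$\sZ$.

 The next lemma serves only to match this definition with the one
in~\cite{PS}.
 Let $\sZ^0(\bA^\natural)$ be the category of pairs $(X,\sigma)$ with
$\sigma\in\Hom^{-1}(X,X)$, \ $d(\sigma)=\id_X$, and $\sigma^2=0$.
 Its morphisms are the morphisms in $\sZ$ commuting with~$\sigma$.
 Put $\Phi(Y)=(\Xi Y,\iota'\pi')$ and $\Psi(X,\sigma)=X$, so that
$\Psi\Phi=\Xi$.
 In~\cite{PS}, graded-injectivity of $J$ means injectivity of
$\Phi(J)$.

\begin{lem}
 The object\/ $\Phi(J)$ is injective in\/ $\sZ^0(\bA^\natural)$ if and
only if the object\/ $\Xi J$ is injective in\/~$\sZ$.
\end{lem}

\begin{proof}
 We use the adjunctions of~\cite[Lemma~3.4]{Pedg}, which are given by
the following formulas.
 Morphisms $g\colon(X,\sigma)\rarrow\Phi(Y)$ correspond to closed
$f\in\Hom^0(X,Y)$ by the rules $f=\pi g$ and $g=\iota'f+\iota f\sigma$.
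 Morphisms $g\colon\Phi(Y)\rarrow(X,\sigma)$ correspond to closed
$f\in\Hom^1(Y,X)$ by the rules $f=g\iota$ and $g=f\pi'+\sigma f\pi$.
 So $\Psi$ is left adjoint and $\Psi[1]$ is right adjoint to~$\Phi$.

 Right adjoints preserve monomorphisms, and a right adjoint to
a functor preserving monomorphisms preserves injectives.
 As the shift is an autoequivalence, $\Phi$ and $\Psi$ preserve both
monomorphisms and injectives.
 This proves the ``only if''.
 If $\Xi J$ is injective, then so is $\Phi((\Psi\Phi J)[1])$, which has
$\Phi(J)$ as a retract by a triangle identity.
\end{proof}

\subsection{Two derived categories of the second kind}
 For a graded-injective object $J$, let us say that $X\in\bA$ is
\emph{$J$-acyclic} if the complex $\Hom^\bu(X,J)$ is acyclic.
 An object is \emph{coacyclic} (in the sense of Becker) if it is
$J$-acyclic for all $J\in\bA_\binj$.
 The coacyclic objects form a thick subcategory of $\sH$, and
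the Verdier quotient by it is \emph{Becker's coderived category}
$\sD^\bco(\bA)$.

 Applying $\Hom^\bu({-},J)$ to the totalization of a short exact
sequence, we get the total complex of a short exact sequence of
complexes, which is acyclic.
 So \emph{the totalizations of short exact sequences are coacyclic}.

 The category $\sZ$ (and with it $\bA$) is \emph{locally coherent} if
every object is a directed colimit of finitely presentable ones, and
finitely generated subobjects of finitely presentable objects are
finitely presentable.
 Here the finitely generated objects are the quotients of the finitely
presentable ones; so every object is the directed union of its finitely
generated subobjects.
 In this case $\sZ^0(\bA_\bfp)$ is essentially small and closed under
kernels and cokernels in~$\sZ$.
 The \emph{absolutely acyclic} objects of $\bA_\bfp$ are those in
the thick subcategory of $\sH^0(\bA_\bfp)$ generated by
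the totalizations of short exact sequences of finitely presentable
objects.
 The Verdier quotient by this subcategory is the \emph{absolute derived
category} $\sD^\abs(\bA_\bfp)$.
 By the previous paragraph, absolutely acyclic objects are coacyclic.
 Hence the inclusion $\bA_\bfp\subset\bA$ induces a triangulated functor
$\sD^\abs(\bA_\bfp)\rarrow\sD^\bco(\bA)$.

\subsection{Three classical facts} \label{classical-subsecn}
 We will use the following results.

\smallskip
 \emph{Baer's criterion} \cite[Section~1.10]{Gro}.
 A Grothendieck category with a generator $G$ has enough injectives.
 An object $I$ is injective if and only if every morphism to $I$ from
a subobject of $G$ extends to~$G$.

\smallskip
 \emph{Calculus of fractions} \cite[Section~II.2]{Ver}.
 Let $\sY$ be a thick subcategory of a triangulated category $\sT$, and
let $E\in\sT$.
 The morphisms $E'\rarrow E$ with a cone in $\sY$ form a cofiltered
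category, and
$\Hom_{\sT/\sY}(E,X)=\varinjlim_{E'\to E}\Hom_\sT(E',X)$.
 In particular,
\begin{equation} \label{hom-into-graded-injective}
 \Hom_\sH(X,J)\simeq\Hom_{\sD^\bco(\bA)}(X,J)
 \quad\text{for all $X\in\bA$ and $J\in\bA_\binj$}.
\end{equation}

\smallskip
 \emph{Compact generators} \cite[Theorem~2.1 and Lemma~3.2]{Neem}.
 Let $\sT$ be a triangulated category with coproducts.
 An object $S$ is \emph{compact} if $\Hom_\sT(S,{-})$ preserves
coproducts.
 Let $\sS$ be a set of compact objects, closed under shifts, such that
every nonzero object of $\sT$ receives a nonzero morphism from
an object of~$\sS$.
 Then $\sS$ generates $\sT$ as a triangulated category with coproducts,
and the compact objects of $\sT$ form the thick subcategory generated
by~$\sS$.

\Section{Graded-Injective Resolutions} \label{resolutions-secn}

 In this section we join an arbitrary object to a graded-injective one
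by a chain of morphisms of the form~\eqref{elementary-morphism}.
 An increasing chain of subobjects $(X_\alpha)$ indexed by ordinals is
called \emph{smooth} if $X_\beta=\bigcup_{\alpha<\beta}X_\alpha$ for
every limit ordinal $\beta>0$ among the indices.

\subsection{Unions of chains}
 We need two closure properties of $J$-acyclic objects.

\begin{lem} \label{chain-lemma}
 Let $J$ be a graded-injective object. \par
\textup{(a)} If two terms of a short exact sequence are $J$-acyclic,
then so is the third.
 A monomorphism has a $J$-acyclic cone if and only if it has
a $J$-acyclic cokernel. \par
\textup{(b)} The union of a smooth chain of $J$-acyclic subobjects is
$J$-acyclic.
\end{lem}

\begin{proof}
 Part~(a) follows from the exactness of $\Hom^\bu({-},J)$ and the long
exact sequence of cohomology.

 Part~(b) is the Eklof lemma~\cite[Lemma~1]{ET} phrased in terms of
homotopies.
 Let $X=\bigcup_\alpha X_\alpha$, and let $f\in\Hom^n(X,J)$ be
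a cocycle.
 We construct compatible elements $t_\alpha\in\Hom^{n-1}(X_\alpha,J)$
with $d(t_\alpha)=f|_{X_\alpha}$, starting from any such~$t_0$.
 Given~$t_\alpha$, choose $t$ with $d(t)=f|_{X_{\alpha+1}}$.
 The cocycle $t_\alpha-t|_{X_\alpha}$ equals $d(u)$ for some
$u\in\Hom^{n-2}(X_\alpha,J)$.
 As $J$ is graded-injective, $u$ extends to
$v\in\Hom^{n-2}(X_{\alpha+1},J)$.
 Put $t_{\alpha+1}=t+d(v)$.
 At the limit steps, and finally on $X$ itself, the elements already
chosen glue together by Lemma~\ref{colimits-lemma}(b).
 So $f$ is a coboundary.
\end{proof}

\subsection{The iterated cocone}
 The following proposition is our replacement for the complete cotorsion
pair of~\cite[Theorem~7.11]{PS}.

\begin{prop} \label{resolution-prop}
 For every $X\in\bA$ there is a graded-injective object $J$ with
a smooth chain of subobjects $(X_\alpha)_{\alpha\le\lambda}$ such that
$X_0=X$, \ $X_\lambda=J$, and the cone of each inclusion
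$X_\alpha\rarrow X_{\alpha+1}$ is the totalization of a short exact
sequence.
 The inclusion $X\rarrow J$ has a coacyclic cone.
\end{prop}

\begin{proof}
 Fix a generator $G$ of $\sZ$ and an infinite regular cardinal~$\lambda$
greater than the number of subobjects of~$G$.
 Put $X_0=X$.
 Given $X_\alpha$, choose a monomorphism $i_\alpha\colon X_\alpha
\rarrow L_\alpha$ into an injective object of $\sZ$, and let
$X_{\alpha+1}$ be the cocone of $L_\alpha\rarrow L_\alpha/X_\alpha$.
 As in~\eqref{elementary-morphism}, we have a monomorphism
$$
 e_\alpha=\iota'i_\alpha\colon X_\alpha\rarrow X_{\alpha+1}
$$
with the cone $\Tot(X_\alpha\to L_\alpha\to L_\alpha/X_\alpha)$.
 At limit ordinals, take colimits.
 Directed colimits in $\sZ$ are exact, so we obtain a smooth chain of
subobjects of $J=X_\lambda$.

 Let us check Baer's criterion for $\Xi J$.
 Let $U\subset G$ be a subobject and $f\colon U\rarrow\Xi J$ be
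a morphism in~$\sZ$.
 By Lemma~\ref{colimits-lemma}(a), we have
$\Xi J=\bigcup_{\alpha<\lambda}\Xi X_\alpha$, and hence
$U=\bigcup_{\alpha<\lambda}f^{-1}(\Xi X_\alpha)$.
 By the choice of~$\lambda$, this chain of subobjects of $G$ is
eventually constant.
 So $f$ factors through $\Xi X_\alpha$ for some $\alpha<\lambda$, and
corresponds under~\eqref{Xi-represents} to an element
$u\in\Hom^{-1}(U,X_\alpha)$.
 Since $L_\alpha$ is graded-injective, $i_\alpha u$ extends to
$v\in\Hom^{-1}(G,L_\alpha)$.
 Then $\iota'v\in\Hom^{-1}(G,X_{\alpha+1})$ extends $e_\alpha u$, and
the corresponding morphism $G\rarrow\Xi X_{\alpha+1}\subset\Xi J$
extends~$f$.
 Thus $\Xi J$ is injective, and $J$ is graded-injective.

 Finally, the objects $X_{\alpha+1}/X_\alpha$ are coacyclic by
Lemma~\ref{chain-lemma}(a), because the cones of the~$e_\alpha$ are.
 By induction using both parts of that lemma, $X_\alpha/X$ is coacyclic
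for all $\alpha\le\lambda$.
 So $X\rarrow J$ has a coacyclic cokernel, and hence a coacyclic cone.
\end{proof}

\begin{cor} \label{equivalence-cor}
 The functor\/ $\sH^0(\bA_\binj)\rarrow\sD^\bco(\bA)$ is a triangulated
equivalence.
 Coproducts in\/ $\sZ$ are also coproducts in\/ $\sD^\bco(\bA)$.
\end{cor}

\begin{proof}
 The functor is fully faithful by~\eqref{hom-into-graded-injective} and
essentially surjective by Proposition~\ref{resolution-prop}.
 So the universal property of a coproduct in $\sD^\bco(\bA)$ can be
tested on graded-injective objects.
 For these it holds by~\eqref{hom-into-graded-injective} and
Lemma~\ref{colimits-lemma}(b).
\end{proof}

\Section{Compact Generators} \label{compact-secn}

 From now on, the DG-category $\bA$ is locally coherent.
 We first compute the morphisms from finitely presentable objects in
$\sD^\bco(\bA)$, and then show that they detect nonzero objects.

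\subsection{Morphisms from finitely presentable objects}
 We start with an approximation lemma.

\begin{lem} \label{ses-lemma}
 Every short exact sequence\/ $0\rarrow K\rarrow L\rarrow M\rarrow0$
in\/ $\sZ$ is a directed colimit of short exact sequences of finitely
presentable objects.
\end{lem}

\begin{proof}
 This is standard; cf.\ the proof of~\cite[Theorem~2.3]{Kra3}.
 Write $L=\varinjlim_j L_j$ with finitely presentable $L_j$, and let
$K_j$ be the kernel of $L_j\rarrow M$.
 Then $\varinjlim_j K_j=K$.
 Consider the pairs $(j,U)$ with $U\subset K_j$ finitely generated, and
put $(j,U)\le(k,V)$ if $j\le k$ and $L_j\rarrow L_k$ takes $U$ into~$V$.
 This poset is directed, and it indexes a diagram of short exact
sequences $0\rarrow U\rarrow L_j\rarrow L_j/U\rarrow0$.
 Their terms are finitely presentable by local coherence.
 Passing to the colimit first over $U$ and then over~$j$, we recover
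the given sequence.
\end{proof}

 For $E\in\bA_\bfp$ and $X\in\bA$, put
$$
 h_E(X)=\varinjlim\nolimits_{s\colon E'\to E}\Hom_\sH(E',X),
$$
where $s$ runs over the essentially small cofiltered category of
morphisms to $E$ in $\sH^0(\bA_\bfp)$ with absolutely acyclic cones.
 The functor $h_E$ has the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item It takes distinguished triangles in $\sH$ to long exact
sequences, because filtered colimits of abelian groups are exact.
\item As a functor on $\sZ$, it preserves directed colimits, by
Lemma~\ref{colimits-lemma}(c).
\item Its restriction to $\sH^0(\bA_\bfp)$ is
$\Hom_{\sD^\abs(\bA_\bfp)}(E,{-})$, by the calculus of fractions.
\end{enumerate}

\begin{prop} \label{formula-prop}
 For all $E\in\bA_\bfp$ and $X\in\bA$, the natural map
$$
 h_E(X)\rarrow\Hom_{\sD^\bco(\bA)}(E,X), \qquad
 (s,f)\longmapsto fs^{-1},
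$$
is an isomorphism.
\end{prop}

\begin{proof}
 By~(iii), the functor $h_E$ annihilates all shifts of totalizations of
short exact sequences of finitely presentable objects.
 By~(ii) and Lemmas~\ref{ses-lemma} and~\ref{colimits-lemma}(b), it
annihilates all shifts of totalizations of arbitrary short exact
sequences.

 Take the chain $(X_\alpha)_{\alpha\le\lambda}$ from $X$ to $J$ given by
Proposition~\ref{resolution-prop}.
 By~(i), the maps $h_E(X_\alpha)\rarrow h_E(X_{\alpha+1})$ are
isomorphisms.
 By induction, using~(ii) at the limit steps, so is
$h_E(X)\rarrow h_E(J)$.
 The morphism $X\rarrow J$ is also invertible in $\sD^\bco(\bA)$, so we
may replace $X$ by~$J$.
 The cones of the morphisms~$s$ are coacyclic, hence
$h_E(J)=\Hom_\sH(E,J)$.
 It remains to apply~\eqref{hom-into-graded-injective}.
\end{proof}

\subsection{Generation}
 The last step uses only Lemma~\ref{chain-lemma} and local coherence.

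\begin{prop} \label{generation-prop}
 Let $J$ be a graded-injective object such that all finitely presentable
objects are $J$-acyclic.
 Then $J$ is contractible.
\end{prop}

\begin{proof}
 This is a variation on the argument for complexes
in~\cite[Proposition~4.2]{Kra3}.
 Choose an epimorphism $P\rarrow J$, where $P$ is a coproduct of
finitely presentable objects.
 We claim that every subobject $U\subset P$ is $J$-acyclic.

 Write $U=\sum_{\beta<\kappa}U_\beta$, where the $U_\beta$ are finitely
generated and $\kappa$~is a cardinal, and use induction on~$\kappa$.
 If $\kappa$ is finite, then $U$ is a finitely generated subobject of
a finite subcoproduct of~$P$.
 So $U$ is finitely presentable, and therefore $J$-acyclic.
 If $\kappa$ is infinite, then $U$ is the union of the smooth chain of
partial sums $\sum_{\beta<\alpha}U_\beta$, \ $\alpha<\kappa$.
 Each of these has fewer than~$\kappa$ summands, so it is $J$-acyclic by
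the induction assumption.
 Lemma~\ref{chain-lemma}(b) proves the claim.

 In particular, $P$ and the kernel of $P\rarrow J$ are $J$-acyclic.
 By Lemma~\ref{chain-lemma}(a), the complex $\Hom^\bu(J,J)$ is acyclic.
 So $\id_J$ is a coboundary.
\end{proof}

\subsection{The main theorem}
 We can now prove~\cite[Theorems~0.2 and~8.19]{PS}.

\begin{thm} \label{main-theorem}
 Let\/ $\bA$ be a locally coherent abelian DG-category. \par
\textup{(a)} The category\/ $\sD^\bco(\bA)$ has coproducts and is
equivalent to\/ $\sH^0(\bA_\binj)$. \par
\textup{(b)} The functor\/ $\sD^\abs(\bA_\bfp)\rarrow\sD^\bco(\bA)$ is
fully faithful. \par
\textup{(c)} The objects of its image are compact and generate\/
$\sD^\bco(\bA)$ as a triangulated category with coproducts.
 The compact objects of\/ $\sD^\bco(\bA)$ are precisely their direct
summands.
\end{thm}

\begin{proof}
 Part~(a) is Corollary~\ref{equivalence-cor}.
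 In view of~(iii), part~(b) is the case of
Proposition~\ref{formula-prop} in which $X$ is finitely presentable.

 The functor $h_E$ is additive and preserves directed colimits in $\sZ$,
so it preserves coproducts in~$\sZ$.
 By Corollary~\ref{equivalence-cor} and Proposition~\ref{formula-prop},
every $E\in\bA_\bfp$ is therefore compact in $\sD^\bco(\bA)$.

 Suppose that $\Hom_{\sD^\bco(\bA)}(E,J)=0$ for all $E\in\bA_\bfp$.
 By~(a), we may assume that $J$ is graded-injective.
 Since $\bA_\bfp$ is closed under shifts,
\eqref{hom-into-graded-injective} shows that all its objects are
$J$-acyclic.
 Hence $J$ vanishes in $\sD^\bco(\bA)$ by
Proposition~\ref{generation-prop}.

 By the last fact in Section~\ref{classical-subsecn}, the image of
$\sD^\abs(\bA_\bfp)$ generates $\sD^\bco(\bA)$, and its thick closure is
the subcategory of compact objects.
 The essential image is a triangulated subcategory by~(b), so its thick
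closure consists of the direct summands of its objects.
\end{proof}

\subsection{Coacyclic objects as directed colimits}
 The description of coacyclic objects from which the theorem is derived
in~\cite{PS} now follows from Propositions~\ref{formula-prop}
and~\ref{generation-prop}.

\begin{cor}
 In a locally coherent abelian DG-category\/ $\bA$, the class of
coacyclic objects is closed under directed colimits.
 It consists of the directed colimits of absolutely acyclic objects
of\/~$\bA_\bfp$.
\end{cor}

\begin{proof}
 This recovers~\cite[Proposition~8.13]{PS}.
 We have shown that $X$ is coacyclic if and only if $h_E(X)=0$ for all
$E\in\bA_\bfp$.
 By~(ii), this condition passes to directed colimits.
 In particular, directed colimits of absolutely acyclic objects are
coacyclic.

 For the converse we argue as in~\cite[Lemma~8.15]{PS}, using
the following criterion \cite[Proposition~2.1]{Len},
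\cite[Section~4.1]{CB}.
 If $\sC$ is a class of finitely presentable objects closed under finite
direct sums, and every morphism to $X$ from a finitely presentable
object factors through an object of $\sC$, then $X$ is a directed
colimit of objects of~$\sC$.

 Let $X$ be coacyclic and $f\colon E\rarrow X$ be a morphism in $\sZ$
with $E\in\bA_\bfp$.
 Since $h_E(X)=0$, we have $fs=0$ in $\sH$ for some $s\colon E'\rarrow E$
with an absolutely acyclic cone~$Y$.
 So $f$ factors through $Y$ up to homotopy.
 A null-homotopic morphism from $E$ factors through $\cone(\id_E)$.
 Hence $f$ factors in $\sZ$ through the absolutely acyclic object
$Y\oplus\cone(\id_E)$, and the criterion applies.
\end{proof}

\bigskip

\begin{thebibliography}{99}

\bibitem{Bec}
 H.~Becker.
 Models for singularity categories.
\textit{Advances in Math.} \textbf{254}, p.~187--232, 2014.

\bibitem{CB}
 W.~Crawley-Boevey.
 Locally finitely presented additive categories.
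\textit{Communications in Algebra} \textbf{22}, p.~1641--1674, 1994.

\bibitem{ET}
 P.~C.~Eklof, J.~Trlifaj.
 How to make Ext vanish.
\textit{Bull.\ London Math.\ Soc.} \textbf{33}, p.~41--51, 2001.

\bibitem{Gro}
 A.~Grothendieck.
 Sur quelques points d'alg\`ebre homologique.
\textit{T\^ohoku Math.\ Journ.} \textbf{9}, p.~119--221, 1957.

\bibitem{Kra}
 H.~Krause.
 The stable derived category of a Noetherian scheme.
\textit{Compositio Math.} \textbf{141}, p.~1128--1162, 2005.

\bibitem{Kra3}
 H.~Krause.
 Deriving Auslander's formula.
\textit{Documenta Math.} \textbf{20}, p.~669--688, 2015.
\texttt{arXiv:1409.7051}

\bibitem{Len}
 H.~Lenzing.
 Homological transfer from finitely presented to infinite modules.
 In: \textit{Abelian group theory}, Lecture Notes in Math.\
\textbf{1006}, Springer, 1983, p.~734--761.

\bibitem{Neem}
 A.~Neeman.
 The Grothendieck duality theorem via Bousfield's techniques and Brown
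representability.
\textit{Journ.\ Amer.\ Math.\ Soc.} \textbf{9}, p.~205--236, 1996.

\bibitem{Neem2}
 A.~Neeman.
 The homotopy category of injectives.
\textit{Algebra and Number Theory} \textbf{8}, p.~429--456, 2014.

\bibitem{Pkoszul}
 L.~Positselski.
 Two kinds of derived categories, Koszul duality, and
comodule-contramodule correspondence.
\textit{Memoirs Amer.\ Math.\ Soc.} \textbf{212}, \#996, 2011.
\texttt{arXiv:0905.2621}

\bibitem{Pedg}
 L.~Positselski.
 Exact DG-categories and fully faithful triangulated inclusion functors.
\texttt{arXiv:2110.08237}

\bibitem{PS}
 L.~Positselski, J.~\v S\v tov\'\i\v cek.
 Coderived and contraderived categories of locally presentable abelian
DG-categories.
\texttt{arXiv:2210.08237}

\bibitem{Sto}
 J.~\v S\v tov\'\i\v cek.
 On purity and applications to coderived and singularity categories.
\texttt{arXiv:1412.1615}

\bibitem{Ver}
 J.-L.~Verdier.
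 Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes.
\textit{Ast\'erisque} \textbf{239}, 1996.

\end{thebibliography}

\end{document}
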